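\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}

\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\avgint{\Xint-}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Cl}{\mathcal C}
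\newcommand{\Vv}{\mathcal V}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Sharp bump conditions for matrix weights on Muckenhoupt bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the theory of matrix $A_p$ weights, unlike the scalar theory, does not extend to arbitrary Muckenhoupt bases. We construct a Muckenhoupt basis for which the Christ--Goldberg maximal operator is unbounded for a $2\times2$ matrix $A_p$ weight, and for which matrix extrapolation fails. We then ask which Orlicz bumps restore the maximal inequality on every Muckenhoupt basis. For $2\times2$ matrices the critical bump is the logarithmic bump of P\'erez. For larger matrices a power bump is necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with whether the theory of matrix weights holds on every Muckenhoupt basis. We will show that it does not, and we will measure the failure in the scale of $A_p$ bump conditions. We start with the scalar theory, since it is the model for the question.

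A basis is a collection $\B$ of non-empty, bounded, open subsets of $\R^d$. Its maximal operator is
\[ Mf(x)=\sup_{B\in\B}\avgint_B|f(y)|\,dy\cdot\chi_B(x). \]
For $1<p<\infty$, a measurable function $w$, $0<w<\infty$ a.e., belongs to $A_p=A_{p,\B}$ if
\[ [w]_{A_p}=\sup_{B\in\B}\avgint_Bw\,dx\left(\avgint_Bw^{1-p'}\,dx\right)^{p-1}<\infty. \]
We call $\B$ a Muckenhoupt basis if, for all $1<p<\infty$ and $w\in A_p$, $M$ is bounded on $L^p(w)$, with a bound that depends on $w$ only through an upper bound for $[w]_{A_p}$. Examples are the cubes, the rectangles with sides parallel to the axes, and the Zygmund rectangles in $\R^3$ with sides $s,t,st$ (see \cite{CU,FP}). Weights on general bases were studied by Jawerth~\cite{J} and P\'erez~\cite{P1}, and much of the classical theory needs no further hypothesis on $\B$. This is true in particular of Rubio de Francia extrapolation; see~\cite[Chapter~3]{CMP}.

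\begin{theorem}\label{thm:scalar}
Let $\B$ be a Muckenhoupt basis and let $1<p_0<\infty$. Suppose that an operator $T$ is bounded on $L^{p_0}(w)$ for every $w\in A_{p_0}$, with norm controlled by $[w]_{A_{p_0}}$. Then $T$ is bounded on $L^p(w)$ for all $1<p<\infty$ and $w\in A_p$.
\end{theorem}

We now turn to matrix weights, that is, measurable $n\times n$ matrix functions $W$ that are positive definite a.e. The space $L^p(W)$ of $\C^n$-valued functions has norm $\|\,|W^{1/p}f|\,\|_{L^p}$, and linear operators act on it coordinatewise. Following Roudenko~\cite{R}, we write $W\in A_p$ if
\[ [W]_{A_p}=\sup_{B\in\B}\avgint_B\left(\avgint_B|W(x)^{\frac1p}W(y)^{-\frac1p}|_\op^{p'}\,dy\right)^{\frac p{p'}}dx<\infty. \]
The role of $M$ is taken by the Christ--Goldberg maximal operator
\[ M_Wf(x)=\sup_{B\in\B}\avgint_B|W(x)^{\frac1p}W(y)^{-\frac1p}f(y)|\,dy\cdot\chi_B(x). \]
For the basis of cubes, $M_W$ is bounded on $L^p$ when $W\in A_p$ \cite{CG,G}. Bownik and Cruz-Uribe~\cite{BC} used this to prove the matrix version of Theorem~\ref{thm:scalar}, which Nazarov and Treil~\cite{NT} had asked for. Vuorinen~\cite{V} proved both results for bi-parameter rectangles. Cruz-Uribe and \c{S}irin~\cite{CS} extended matrix extrapolation to general bases, but they had to assume that $M_W$ is bounded; they verified this assumption for the multiparameter bases. Their work leaves open a basic question: does this assumption hold automatically on a Muckenhoupt basis, and if not, does matrix extrapolation hold without it?

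Our first result answers both parts of the question in the negative.

\begin{theorem}\label{thm:main}
There exist a Muckenhoupt basis $\B$ in $\R$, and a positive linear operator $S$ with $|Sf|\le Mf$, that have the following property. For every $1<p<\infty$ there is a $2\times2$ matrix weight $W\in A_p$ such that $S$ is unbounded on $L^p(W)$ and $M_W$ is not of weak type $(p,p)$.
\end{theorem}

\begin{corollary}\label{cor:extrapolation}
Let $\B$ be the basis in Theorem~\ref{thm:main} and let $1<p_0<\infty$. There is a linear operator $T$ such that
\[ \|T\|_{L^{p_0}(W)}\le C(n,p_0)[W]_{A_{p_0}}^{1/p_0} \]
for every $n$ and every $n\times n$ matrix weight $W\in A_{p_0}$, and yet for every $p\in(1,\infty)$, $p\ne p_0$, there is a $2\times2$ matrix weight $W\in A_p$ such that $T$ is unbounded on $L^p(W)$.
\end{corollary}

\begin{remark}
The operator $S$ is bounded on $L^p(w)$ for all $p$ and all scalar $w\in A_p$. Thus on a Muckenhoupt basis, scalar weighted inequalities need not pass to matrix weights, even for positive operators. For cubes there is a result in the opposite direction: Laukkarinen and Lorist~\cite{LL} showed that sparse domination implies convex body domination, and so matrix weighted bounds.
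\end{remark}

\medskip

Since $A_p$ is not sufficient, it is natural to strengthen it. Given a Young function $\Phi$, let
\[ \|f\|_{\Phi,B}=\inf\left\{\lambda>0:\avgint_B\Phi\left(\frac{|f(y)|}{\lambda}\right)dy\le1\right\}; \]
for matrix functions $|\cdot|$ is replaced by $|\cdot|_\op$. We will always assume that $t^{p'}\lesssim\Phi(t)$ for $t\ge1$. Cruz-Uribe, Isralowitz and Moen~\cite{CIM} introduced bump conditions for matrix weights. For a single weight their condition is
\begin{equation}\label{eqn:bump}
[W]_{p,\Phi}=\sup_{B\in\B}\left(\avgint_B\|W(x)^{\frac1p}W^{-\frac1p}\|_{\Phi,B}^p\,dx\right)^{\frac1p}<\infty.
\end{equation}
It implies that $W\in A_p$. Generalizing a theorem of P\'erez~\cite{P2}, they proved that for cubes the two weight form of~\eqref{eqn:bump} is sufficient for the maximal operator, provided that the associate function $\bar\Phi$ satisfies the $B_p$ condition $\int_1^\infty\bar\Phi(t)t^{-p-1}\,dt<\infty$. For the log bumps
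\[ \Phi_a(t)=t^{p'}\log(e+t)^a,\qquad a\ge0, \]
this means that $a>p'-1$.

We will say that $\Phi$ is \emph{$(p,n)$-universal} if $M_W$ is bounded on $L^p$ for every Muckenhoupt basis and every $n\times n$ matrix weight that satisfies~\eqref{eqn:bump}. When $n=1$ no bump is needed, by the definition of a Muckenhoupt basis. Our next two results show that the answer changes twice as $n$ grows.

\begin{theorem}\label{thm:two}
Given $1<p<\infty$, the log bump $\Phi_a$ is $(p,2)$-universal if $a>p'-1$, and it is not $(p,2)$-universal if $0\le a<p'-1$.
\end{theorem}

\begin{theorem}\label{thm:three}
Given $1<p<\infty$ and $n\ge3$, a Young function $\Phi$ is $(p,n)$-universal if and only if there exists $r>p'$ such that $t^r\lesssim\Phi(t)$ for $t\ge1$.
\end{theorem}

\begin{remark}
We do not know whether $\Phi_{p'-1}$ is $(p,2)$-universal. The weights in all our counterexamples satisfy~\eqref{eqn:bump} with the $L^p$ average in $x$ replaced by a supremum. Therefore, nothing is gained by also bumping the outer norm, as is done in~\cite{CIM} for singular integrals.
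\end{remark}

\begin{remark}
Our bases are built for the purpose, and their sets are finite unions of intervals. They cannot resemble the classical bases too closely: if the scalar weights of a basis satisfy a reverse H\"older inequality, then a power bump is automatic. See Remark~\ref{remark:RH}.
\end{remark}

Our starting point is the central idea of~\cite{CIM}, which in turn builds on~\cite{CG,G}: on each set, the Orlicz norm of the weight is replaced by a constant matrix, a reducing operator, and what remains is a scalar maximal estimate. The stopping time arguments used there are not available on a general basis. Instead, we sort the sets by the positions of their reducing operators and use one scalar weight for each position. In the counterexamples we reverse this procedure: we prescribe the reducing operators first, and build the basis around them.

The difference between $n=2$ and $n\ge3$ comes from projective geometry. When $n=2$ we can use a Whitney decomposition of pairs of points on the projective line. When $n=3$ we meet points and lines in the plane, and there the average over a line is close in operator norm to the average over a nearby parallel line. We took this phenomenon from Lafforgue's work on strong property~(T) for $SL_3$ \cite{La} (see also~\cite{LdlS}); Lemma~\ref{lemma:radon} is a discrete version of it.

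\medskip

Here is the plan of the paper. In Section~\ref{section:reducing} we discuss reducing operators and prove that power bumps are universal. In Section~\ref{section:log} we prove the positive half of Theorem~\ref{thm:two}. In Section~\ref{section:construction} we give a general construction of Muckenhoupt bases and of matrix weights on them. We apply it to a binary tree in Section~\ref{section:tree}, to prove Theorem~\ref{thm:main}, Corollary~\ref{cor:extrapolation} and the rest of Theorem~\ref{thm:two}. We apply it to points and lines in Section~\ref{section:plane}, to complete the proof of Theorem~\ref{thm:three}.

We write $X\lesssim Y$ if $X\le CY$, and $X\approx Y$ if the reverse inequality holds as well. In Sections~\ref{section:reducing} and~\ref{section:log} the constant may depend on $n$, $p$, $\Phi$, $\B$ and $[W]_{p,\Phi}$. For a scalar weight $\sigma$ we let $\sigma(E)=\int_E\sigma\,dx$, and $\#E$ is the cardinality of $E$.

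\section{Reducing operators}\label{section:reducing}

In this section and the next, $\B$ is a Muckenhoupt basis, $W$ satisfies~\eqref{eqn:bump}, and $A(x)=W(x)^{1/p}$. Given positive definite matrices $A$ and $A'$, define
\[ \rho(A,A')=|A(A')^{-1}|_\op=|(A')^{-1}A|_\op,\qquad \Delta(A,A')=\max\{\rho(A,A'),\rho(A',A)\}. \]
Then $|Ae|\le\rho(A,A')|A'e|$ for $e\in\C^n$, and $\rho(A,A'')\le\rho(A,A')\rho(A',A'')$. We first show that countably many reducing operators are enough.

\begin{lemma}\label{lemma:net}
There is a sequence $\{A_k\}$ of positive definite matrices such that for every positive definite $A$ we have $\Delta(A,A_k)\le2$ for some $k$, and $\#\{k:\Delta(A,A_k)\le L\}\le C(n,L)$ for all $L\ge1$.
\end{lemma}

\begin{proof}
Take a maximal family such that $\Delta(A_j,A_k)>2$ when $j\neq k$. The first property is then clear. If $\Delta(A,A_k)\le L$, then $H_k=A^{-1}A_k^2A^{-1}$ satisfies $L^{-2}I\le H_k\le L^2I$. If two such matrices satisfy $|H_j-H_k|_\op\le L^{-2}$, then $\frac12H_k\le H_j\le2H_k$. Hence $\Delta(A_j,A_k)\le\sqrt2$, and so $j=k$. The $H_k$ thus form an $L^{-2}$-separated subset of a ball of radius $L^2$ in the space of matrices. This gives the second property, and shows that the family is countable.
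\end{proof}

The next lemma restates~\eqref{eqn:bump} in terms of reducing operators, as in~\cite[Section~2]{CIM}.

\begin{lemma}\label{lemma:reducing}
For each $B\in\B$ there exists $A_B\in\{A_k\}$ such that
\begin{equation}\label{eqn:reducing}
\avgint_B\rho(A(x),A_B)^p\,dx\lesssim1,\qquad \|\rho(A_B,A(\cdot))\|_{\Phi,B}\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eqn:bump}, $e\mapsto\|A(\cdot)^{-1}e\|_{\Phi,B}$ is a finite norm on $\C^n$. By~\cite[Proposition~1.2]{G} there is a positive definite matrix $\Vv$ such that $|\Vv e|\approx\|A(\cdot)^{-1}e\|_{\Phi,B}$, with constants depending only on $n$. If we sum over the columns of a matrix $H$, we get $|\Vv H|_\op\approx\|A(\cdot)^{-1}H\|_{\Phi,B}$. With $H=\Vv^{-1}$ this says that $\|\rho(\Vv^{-1},A(\cdot))\|_{\Phi,B}\approx1$. With $H=A(x)$ it says that $\rho(A(x),\Vv^{-1})\approx\|A(x)A(\cdot)^{-1}\|_{\Phi,B}$. So~\eqref{eqn:reducing} holds for $\Vv^{-1}$, and we can take any $A_B=A_k$ with $\Delta(\Vv^{-1},A_k)\le2$.
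\end{proof}

It follows from~\eqref{eqn:reducing} that
\begin{equation}\label{eqn:averages}
\avgint_B\rho(A_B,A(y))^{p'}\,dy\lesssim1,\qquad \avgint_B\Delta(A(x),A_B)\,dx\lesssim1.
\end{equation}
By Chebyshev's inequality we can fix $L$ such that for all $B\in\B$ the set
\[ B^\flat=\{x\in B:\Delta(A(x),A_B)\le L\} \]
satisfies $|B^\flat|\ge\frac12|B|$.

Our scalar weights will come from the following observation.

\begin{lemma}\label{lemma:scalar}
Let $\omega$ be a positive function on the positive definite matrices such that $\omega(A)\le\rho(A,A')\omega(A')$ for all $A,A'$. Then $w(x)=\omega(A(x))^p$ satisfies $[w]_{A_p}\le[W]_{A_p}$.
\end{lemma}

\begin{proof}
We have
\[ \avgint_Bw\,dx\left(\avgint_Bw^{1-p'}\,dy\right)^{p-1}=\avgint_B\left(\avgint_B\left(\frac{\omega(A(x))}{\omega(A(y))}\right)^{p'}dy\right)^{\frac p{p'}}dx, \]
and the quotient is at most $\rho(A(x),A(y))$.
\end{proof}

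We can now reduce the estimate of $M_W$ to that of the averages which define the auxiliary maximal operator of~\cite{CG,G,CIM}.

\begin{proposition}\label{prop:reduction}
Given $f$, suppose that $G$ is a non-negative function such that
\begin{equation}\label{eqn:majorant}
\avgint_B\rho(A_B,A(y))|f(y)|\,dy\le G(x)\qquad\text{for all }B\in\B,\ x\in B^\flat.
\end{equation}
Then $\|M_Wf\|_{L^p}\lesssim\|G\|_{L^p}$.
\end{proposition}

\begin{proof}
Let $w_k(x)=\rho(A(x),A_k)^p$ and $E_k=\{x:\Delta(A(x),A_k)\le L\}$. If $x\in B$ and $A_B=A_k$, then averaging~\eqref{eqn:majorant} over $B^\flat=B\cap E_k$ gives
\[ \avgint_B|A(x)A(y)^{-1}f(y)|\,dy\le w_k(x)^{\frac1p}\avgint_B\rho(A_B,A(y))|f(y)|\,dy\le2w_k(x)^{\frac1p}M(G\chi_{E_k})(x). \]
By Lemma~\ref{lemma:scalar} the weights $w_k$ are in $A_p$ uniformly. Furthermore, $w_k\le L^p$ on $E_k$, and by Lemma~\ref{lemma:net} the sets $E_k$ have bounded overlap. Therefore,
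\[ \int(M_Wf)^p\,dx\lesssim\sum_k\int M(G\chi_{E_k})^pw_k\,dx\lesssim\sum_k\int_{E_k}G^pw_k\,dx\lesssim\int G^p\,dx.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}: sufficiency]
Suppose $t^r\lesssim\Phi(t)$ for $t\geq 1$, where $r>p'$. By H\"older's inequality and~\eqref{eqn:reducing}, inequality~\eqref{eqn:majorant} holds with $G=CM(|f|^{r'})^{1/r'}$. Since $r'<p$ and $M$ is bounded on $L^{p/r'}$, we have $\|G\|_{L^p}\lesssim\|f\|_{L^p}$.
\end{proof}

\begin{remark}\label{remark:RH}
This argument works for every $n$. Suppose that $W$ is only in $A_p$, and take $\Phi(t)=t^{p'}$. By Lemma~\ref{lemma:scalar} with $\omega(A)=\rho(A_B,A)^{-1}$, the weights $\rho(A_B,A(\cdot))^{p'}$ are in $A_{p'}$ uniformly. If the $A_{p'}$ weights of $\B$ satisfy a reverse H\"older inequality with constants controlled by their $A_{p'}$ constants, then~\eqref{eqn:reducing} holds with a power bump. This is how one weight bounds are deduced from bump conditions in~\cite[Section~5]{CIM}.
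\end{remark}

\section{Proof of Theorem~\ref{thm:two}: sufficiency}\label{section:log}

We will need the weighted maximal operator
\[ M_\sigma f(x)=\sup_{B\in\B}\frac1{\sigma(B)}\int_B|f|\sigma\,dy\cdot\chi_B(x). \]
The following result is due to P\'erez~\cite{P1}. We include a proof, based on the selection argument of C\'ordoba and Fefferman~\cite{CF}, because we need the constant to be uniform.

\begin{lemma}\label{lemma:perez}
If $1<s,q<\infty$ and $[\sigma]_{A_s}\le K$, then $M_\sigma$ is bounded on $L^q(\sigma)$ with a constant that depends only on $\B$, $s$, $q$ and $K$.
\end{lemma}

\begin{proof}
By interpolation with $L^\infty$ it is enough to prove the weak $(q,q)$ inequality when $q'\ge s$. In this case $\sigma^{1-q}\in A_q$, with constant at most $K^{q-1}$. Let $B_1,\dots,B_m\in\B$ satisfy $\int_{B_i}|f|\sigma\,dy>\lambda\sigma(B_i)$. Going through the sets in order, select $B_i$ if at least half of it lies outside the sets already selected. Let $U$ be the union of the selected sets. Every $B_i$ is contained in $\{M\chi_U>\frac12\}$, so $\sigma(\bigcup B_i)\lesssim\sigma(U)$. The selected sets contain disjoint subsets of at least half their measure; hence,
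\[ \lambda\sigma(U)\le2\int_UM(f\sigma)\,dx\le2\|M(f\sigma)\|_{L^q(\sigma^{1-q})}\sigma(U)^{\frac1{q'}}\lesssim\|f\|_{L^q(\sigma)}\sigma(U)^{\frac1{q'}}. \]
Since $\{M_\sigma f>\lambda\}$ is a countable union of sets like the $B_i$, the weak type inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}: sufficiency]
Let $n=2$ and $\Phi=\Phi_a$, $a>p'-1$. Fix $q$ such that $p'<q'<1+a$; then $1<q<p$. Let $h=|f|$. We will construct $G$ as in~\eqref{eqn:majorant} with $\|G\|_{L^p}\lesssim\|h\|_{L^p}$.

The norm $\rho(A_B,A(y))$ is at most the sum of the absolute values of the four entries of $A_BA(y)^{-1}$. So it will suffice to fix two standard basis vectors $e_i,e_j$ and replace it by
\[ k(B,y)=|\ip{\varphi(y)}{u_B}|,\qquad u_B=A_Be_i,\quad\varphi(y)=A(y)^{-1}e_j. \]
Denote by $[u]$ the line spanned by $u\in\C^2\setminus\{0\}$. With the metric $d([u],[z])=|\det(u,z)|/(|u||z|)$, these lines form a Euclidean two-sphere of diameter $1$. If $\xi_B$ is the line orthogonal to $u_B$, then
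\begin{equation}\label{eqn:angle}
|\ip z{u_B}|=|u_B||z|\,d([z],\xi_B).
\end{equation}
For each scale $\tau=2^{-\nu}$, $\nu\ge0$, fix a partition of the sphere into non-empty Borel sets $\Theta$ of diameter at most $\tau/4$, such that every ball of radius $\tau$ meets boundedly many of them. We regard sets of different scales as different.

The points $y\in B$ where $k(B,y)\le1$ contribute at most $Mh(x)$ to~\eqref{eqn:majorant}. We sort the others as follows. For $J=1,2,4,\dots$ and $\Theta$ of scale $\tau$, let $Z=Z(B,J,\Theta)$ be the set of $y\in B$ such that
\[ k(B,y)>1,\qquad 2^{J/2}<\Delta(A(y),A_B)\le2^J,\qquad[\varphi(y)]\in\Theta,\qquad\tfrac\tau2<d([\varphi(y)],\xi_B)\le\tau, \]
where the lower bound for $\Delta$ is omitted if $J=1$. For $y\in Z$ we have $1<k(B,y)\le2^J$. Moreover, $|u_B|$ and $|\varphi(y)|$ are within a factor $2^J$ of $|A(y)e_i|$ and $|A_B^{-1}e_j|$, respectively. Hence, by~\eqref{eqn:angle},
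\begin{equation}\label{eqn:scales}
2^{-J}\le\tau|A(y)e_i||\varphi(y)|\le2^{2J+1},\qquad 2^{-J}\le\tau|u_B||A_B^{-1}e_j|\le2^{2J+1}.
\end{equation}
By the second condition, for fixed $B$ and $J$ only $O(J)$ of the sets $Z$ are non-empty. Let $Y(J,\Theta)$ be the set of all $y$ such that $[\varphi(y)]\in\Theta$ and the first condition in~\eqref{eqn:scales} holds. Then $Z\subset Y(J,\Theta)$ and
\begin{equation}\label{eqn:overlap}
\sum_\Theta\chi_{Y(J,\Theta)}\lesssim J.
\end{equation}

The bump is used only in the next estimate. Let $s_\Theta=|B|^{-1}\int_Zk(B,y)^{p'}\,dy$. We claim that
\begin{equation}\label{eqn:gain}
\sum_\Theta s_\Theta\lesssim J^{-a}.
\end{equation}
For $J=1$ this is immediate. For $J\geq 2$, write $\rho=\rho(A_B,A(y))$, so that $k\le\rho$. Where $\rho^{p'}>2^{J/4}$ we have $\rho^{p'}\lesssim J^{-a}\Phi_a(\rho)$, and $\avgint_B\Phi_a(\rho)\,dy\lesssim1$ by~\eqref{eqn:reducing}. The remaining points contribute $O(2^{J/4}2^{-J/2})$, by~\eqref{eqn:averages} and Chebyshev's inequality. This proves~\eqref{eqn:gain}.

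We now associate a scalar weight to each $\Theta$. Let
\[ \omega_\Theta(A)=\inf\{|Az|:|z|=1,\ [z]\in\Theta\},\qquad\sigma_\Theta(y)=\omega_\Theta(A(y))^{-p'}. \]
By Lemma~\ref{lemma:scalar} the weights $\sigma_\Theta$ are in $A_{p'}$ uniformly. Fix $B$ such that $Z\ne\emptyset$, and let $\beta=\omega_\Theta(A_B)^{-p'}$. By~\eqref{eqn:averages} and the definition of $B^\flat$,
\begin{equation}\label{eqn:beta}
\avgint_B\sigma_\Theta\,dy\lesssim\beta,\qquad\sigma_\Theta(x)\approx\beta\quad\text{for }x\in B^\flat.
\end{equation}
Every $[z]\in\Theta$ is at distance at least $\tau/4$ from $\xi_B$, and $|A_Bz|\ge|\ip z{u_B}|$. Thus $\omega_\Theta(A_B)\ge\tau|u_B|/4$. If $y\in Z$, then taking $z=\varphi(y)/|\varphi(y)|$ shows that $\omega_\Theta(A(y))\le|\varphi(y)|^{-1}$. Consequently,
\[ k(B,y)^{p'}\le(\tau|u_B||\varphi(y)|)^{p'}\lesssim\sigma_\Theta(y)/\beta,\qquad y\in Z. \]
Let $g_{J,\Theta}=h\sigma_\Theta^{-1/p}\chi_{Y(J,\Theta)}$. Since $q(1-p'/q')=p'(1-q/p)>0$, H\"older's inequality and~\eqref{eqn:beta} give, for $x\in B^\flat$,
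\begin{align*}
\frac1{|B|}\int_Zkh\,dy&\le s_\Theta^{\frac1{q'}}\left(\frac1{|B|}\int_Zk^{p'(1-\frac qp)}h^q\,dy\right)^{\frac1q}\\
&\lesssim s_\Theta^{\frac1{q'}}\beta^{\frac1p}\left(\frac1\beta\avgint_Bg_{J,\Theta}^q\sigma_\Theta\,dy\right)^{\frac1q}
\lesssim s_\Theta^{\frac1{q'}}\sigma_\Theta(x)^{\frac1p}M_{\sigma_\Theta}(g_{J,\Theta}^q)(x)^{\frac1q}.
\end{align*}
Define
\[ G_J=\bigg(\sum_\Theta M_{\sigma_\Theta}(g_{J,\Theta}^q)^{\frac pq}\sigma_\Theta\bigg)^{\frac1p}. \]
Only $O(J)$ of the numbers $s_\Theta$ are non-zero. So by H\"older's inequality, applied twice, and by~\eqref{eqn:gain},
\[ \sum_\Theta\frac1{|B|}\int_Zkh\,dy\lesssim\bigg(\sum_\Theta s_\Theta^{\frac{p'}{q'}}\bigg)^{\frac1{p'}}G_J(x)\lesssim J^{\frac1{p'}-\frac{1+a}{q'}}G_J(x). \]
On the other hand, by Lemma~\ref{lemma:perez} with exponent $p/q$, and by~\eqref{eqn:overlap},
\[ \|G_J\|_{L^p}^p\lesssim\sum_\Theta\int_{Y(J,\Theta)}h^p\,dy\lesssim J\|h\|_{L^p}^p. \]
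Therefore, this entry of the matrix is controlled in~\eqref{eqn:majorant} by a multiple of $Mh+\sum_JJ^{\frac1{p'}-\frac{1+a}{q'}}G_J$, whose $L^p$ norm is at most a multiple of
\[ \bigg(1+\sum_JJ^{1-\frac{1+a}{q'}}\bigg)\|h\|_{L^p}. \]
The series converges, since $J$ runs over the powers of $2$ and $q'<1+a$. Proposition~\ref{prop:reduction} completes the proof.
\end{proof}

\section{A construction of Muckenhoupt bases}\label{section:construction}

A \emph{configuration of degree $D$} consists of two finite sets $X$ and $V$, and two subsets $\F$ and $\Cl$ of $X\times V$. We call the elements of $X$ points, those of $V$ lines, and those of $\F$ and $\Cl$ far and close edges. We write $\F(x)=\{v:(x,v)\in\F\}$ and $\F(v)=\{x:(x,v)\in\F\}$, and define $\Cl(x)$, $\Cl(v)$ in the same way. We require that
\[ \#\F(x)=\#\Cl(x)=D,\qquad\#\F(v)=\#\Cl(v)\ge1,\qquad x\in X,\ v\in V. \]

Given a configuration, an integer $1\le N\le D$, and numbers $2\le\lambda\le\Lambda$, we form a \emph{block}: a union of disjoint intervals $I_x$, $x\in X$, and $I_v$, $v\in V$. All intervals are open, and we disregard endpoints when we subdivide them.

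The interval $I_x$ has length $1+\lambda$. Divide it into an interval $Y_x$ of length $1$ and $D$ intervals $P_{x,v}$, $v\in\Cl(x)$, of length $\lambda/D$. Divide $Y_x$ into $\binom DN$ equal intervals, called cells, and label them with the $N$-element subsets of $\F(x)$. For $v\in\F(x)$ let $Y_{x,v}$ be the union of the cells in $Y_x$ whose label contains $v$, and let
\[ G_v=\bigcup_{x\in\F(v)}Y_{x,v}. \]
Then $|Y_{x,v}|=N/D$, and every cell lies in exactly $N$ of the sets $G_v$. Divide each cell $Q$ into $N$ equal intervals $Q_v$, one for each $v$ in its label.

The interval $I_v$ has length $\Lambda|G_v|$. Divide it into intervals $I_{v,Q}$ of length $\Lambda|Q|$, one for each cell $Q\subset G_v$.

The block contributes three kinds of sets to the basis:
\begin{itemize}
\item all the subintervals of each $I_x$ and each $I_v$;
\item the \emph{links} $Q_v\cup I_{v,Q}$, which are pairwise disjoint;
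\item the sets $B_v=I_v\cup G_v\cup\bigcup_{x\in\Cl(v)}P_{x,v}$, $v\in V$.
\end{itemize}
Given a sequence of blocks with $N\to\infty$, we lay their intervals end to end so that they fill $\R$ up to a null set, and we let $\B$ consist of all the resulting sets. We omit the index of the block from the notation.

The only obstacle to weighted bounds is that the sets $G_v$ overlap $N$ times. The next lemma shows that a scalar weight will have difficulty exploiting this: $\sigma(G_v)$ is a small part of $\sigma(B_v)$ if $\sigma$ has comparable mass at the points close to $v$, or if it is concentrated on a small part of $G_v$.

\begin{lemma}\label{lemma:block}
Let $1<p<\infty$, $[w]_{A_p}\le K$, $\sigma=w^{1-p'}$ and $\mu(x)=\sigma(Y_x)$. There exist $c,\delta\in(0,1)$, depending only on $p$ and $K$, such that the following hold for $0<\eta\le1$.
\begin{enumerate}
\item If $V'\subset\Cl(x)$ and $\#V'\ge\eta D$, then $\sum_{v\in V'}\sigma(P_{x,v})\ge c\eta^{p'}\lambda^\delta\mu(x)$.
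\item If $V'\subset\F(x)$ and $\#V'\ge\eta D$, then $\sum_{v\in V'}\sigma(Y_{x,v})\ge c\eta^{p'}\mu(x)$.
\item If $Z\subset G_v$ is a union of cells, then $\sigma(Z)\le c^{-1}N^{p'}(|Z|/|G_v|)^\delta\sigma(B_v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here the implicit constants depend only on $p$ and $K$. Since $\sigma\in A_{p'}$, H\"older's inequality gives
\begin{equation}\label{eqn:lower}
\sigma(E)\gtrsim(|E|/|B|)^{p'}\sigma(B),\qquad E\subset B\in\B.
\end{equation}
Let $I$ be one of the intervals $I_x$ or $I_v$. By repeated reflection, $w|_I$ extends to a classical $A_p$ weight on $\R$ with constant $\lesssim K$. So by the reverse H\"older inequality (see~\cite{Gr}) there is $\delta$ such that
\begin{equation}\label{eqn:upper}
\sigma(E)\lesssim(|E|/|I|)^\delta\sigma(I),\qquad E\subset I.
\end{equation}

In (1), the sets $P_{x,v}$ fill at least a fraction $\eta/2$ of $I_x$, and $\sigma(I_x)\gtrsim\lambda^\delta\mu(x)$ by~\eqref{eqn:upper}; now apply~\eqref{eqn:lower}. In (2), a random $N$-element subset of $\F(x)$ meets $V'$ with probability at least $\eta$. So the sets $Y_{x,v}$ fill at least a fraction $\eta$ of $Y_x$, and we again apply~\eqref{eqn:lower}. For (3), apply~\eqref{eqn:lower} first to a cell $Q\subset G_v$ and then to its link. This gives
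\[ \sigma(Q)\lesssim N^{p'}\sigma(Q_v)\lesssim N^{p'}\sigma(I_{v,Q}). \]
Now sum over $Q\subset Z$ and use~\eqref{eqn:upper} with $I=I_v$.
\end{proof}

This leads to a combinatorial criterion.

\begin{proposition}\label{prop:criterion}
Suppose that there exists $\epsilon>0$ with the following property. Given $p$, $K$ and $\kappa>0$, for all but finitely many blocks (the exceptions depending only on $p$, $K$, $\kappa$) and for every $w$ with $[w]_{A_p}\le K$, the far edges can be divided into classes $\F_1,\F_2,\F_3$ such that for all $x\in X$ and $v\in V$,
\begin{equation}\label{eqn:classes}
\#\F_1(x)\le N^{-1-\epsilon}D,\qquad\#\F_2(v)\le N^{-\kappa}\#\F(v),\qquad\sum_{x\in\F_3(v)}\sigma(Y_{x,v})\le N^{-\kappa}\sigma(B_v).
\end{equation}
Then $\B$ is a Muckenhoupt basis.
\end{proposition}

\begin{proof}
Fix $p$, $K$, $w$ and $f\ge0$. The blocks are disjoint, so we need a uniform bound on each one. The maximal operator over the subintervals of the $I_x$ and $I_v$ is bounded on $L^p(w)$ by Muckenhoupt's theorem, applied to the extensions of $w$ used above. For $E\subset B\in\B$, H\"older's inequality and the $A_p$ condition give
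\begin{equation}\label{eqn:holder}
w(B)\left(\frac1{|B|}\int_Ef\,dz\right)^p\le K\left(\frac{\sigma(E)}{\sigma(B)}\right)^{p-1}\int_Ef^pw\,dz.
\end{equation}
With $E=B$ this bounds the maximal operator over the links, since they are disjoint. It also bounds the maximal operator over the sets $B_v$, with norm $(KN)^{1/p}$. This takes care of any finite number of blocks.

Let $\kappa=2p'/\delta$, fix an integer $k\ge\kappa/\epsilon$, and consider a block for which~\eqref{eqn:classes} holds. Let $Z_v$ be the union of the cells $Q\subset Y_{x,v}$ such that either $x\in\F_2(v)$, or $x\in\F_1(v)$ and the label of $Q$ contains at least $k$ other lines of $\F_1(x)$. For a random cell in $Y_{x,v}$, any $k$ given lines other than $v$ all belong to the label with probability at most $(N/D)^k$. So the second possibility occurs for a fraction at most
\[ (\#\F_1(x))^k(N/D)^k\le N^{-\epsilon k}\le N^{-\kappa} \]
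of the cells in $Y_{x,v}$. Hence $|Z_v|\le2N^{-\kappa}|G_v|$. Let
\[ B_v''=Z_v\cup\bigcup_{x\in\F_3(v)}Y_{x,v},\qquad B_v'=B_v\setminus B_v''. \]
By part (3) of Lemma~\ref{lemma:block} and by~\eqref{eqn:classes}, $\sigma(B_v'')\lesssim N^{-p'}\sigma(B_v)$. The sets $B_v''$ overlap at most $N$ times. The sets $B_v'$ overlap at most $k$ times. Indeed, outside the cells they are disjoint; and if a cell $Q\subset Y_x$ lies in $B_v'$, then $v\in\F_1(x)$ and the label of $Q$ contains at most $k$ lines of $\F_1(x)$. If we apply~\eqref{eqn:holder} to $E=B_v'$ and to $E=B_v''$, we get
\[ \sum_vw(B_v)\left(\avgint_{B_v}f\,dz\right)^p\lesssim(k+N^{-p}N)\int f^pw\,dz, \]
which is the required bound.
\end{proof}

We now turn to matrix weights. They can ignore the points close to $v$ if these points lie near a hyperplane. We say that the configuration is \emph{realized in $\R^n$ with bound $R$} if there are vectors $g_x,e_v\in\R^n$ with lengths in $[1,R]$ such that
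\begin{equation}\label{eqn:realized}
\ip{g_x}{e_v}=1+O(\lambda^{-1})\ \text{ if }(x,v)\in\F,\qquad\ip{g_x}{e_v}=O(\lambda^{-1})\ \text{ if }(x,v)\in\Cl,
\end{equation}
with absolute constants. We will only use large $\lambda$, so we may assume that $\ip{g_x}{e_v}\ge\frac12$ on far edges. On each block define the positive linear operator
\begin{equation}\label{eqn:S}
Sf=\sum_{v\in V}\frac1{|B_v|}\int_{G_v}f\,dz\cdot\chi_{I_v}.
\end{equation}
The intervals $I_v$ are disjoint, so $|Sf|\le Mf$ for scalar $f$, and $|W^{1/p}Sf|\le M_W(W^{1/p}f)$ for vector-valued $f$.

\begin{proposition}\label{prop:matrix}
Suppose that the configuration is realized in $\R^n$ with bound $R$, that $t\ge(\lambda R)^2$, and that $\Lambda=\Phi(t)$. Then there is an $n\times n$ matrix weight $W$ on the block such that
\begin{equation}\label{eqn:strongbump}
\sup_B\sup_{z\in B}\|W(z)^{\frac1p}W^{-\frac1p}\|_{\Phi,B}\le C(\Phi),
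\end{equation}
where $B$ ranges over the basis sets in the block, and there is a non-zero $f$ such that
\begin{equation}\label{eqn:large}
\|W^{\frac1p}Sf\|_{L^{p,\infty}}^p\ge6^{-p}Nt^p\Phi(t)^{1-p}\|f\|_{L^p(W)}^p.
\end{equation}
\end{proposition}

\begin{proof}
Let $\epsilon=(\lambda R)^{-1}$. For a vector $u$ with $|u|\ge1$, let $\Pi_u$ be the orthogonal projection onto its span, and let $\Gamma_u=|u|\Pi_u+\epsilon(I-\Pi_u)$. Define
\[ W^{\frac1p}=A_x=\Gamma_{g_x}^{-1}\ \text{ on }I_x,\qquad W^{\frac1p}=A_v=t\,\Gamma_{e_v}\ \text{ on }I_v. \]
Then
\[ \rho(A_x,A_v)\le t^{-1}\epsilon^{-2}\le1,\qquad\rho(A_v,A_x)=t|\Gamma_{e_v}\Gamma_{g_x}|_\op\le t\big(|\ip{g_x}{e_v}|+3\lambda^{-1}\big). \]
By~\eqref{eqn:realized} there is an absolute constant $C_0\ge1$ such that $\rho(A_v,A_x)\le C_0t$ on far edges and $\rho(A_v,A_x)\le C_0t/\lambda$ on close edges.

On the intervals in the basis $W$ is constant, and there is nothing to prove. Let $B$ be either $B_v$ or a link $Q_v\cup I_{v,Q}$; the matrix $A_v$ will act as its reducing operator. Write $A=W^{1/p}$. For $z,z'\in B$ we have $\rho(A(z),A(z'))\le\rho(A_v,A(z'))$. The sets $P_{x,v}$, $x\in\Cl(v)$, have total length $\lambda|G_v|/N\le\lambda|G_v|$, and $\lambda\Phi(t/\lambda)\le\Phi(t)$ by convexity. Therefore,
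\[ \avgint_{B_v}\Phi\left(\frac{\rho(A_v,A(z'))}{C_0}\right)dz'\le\Phi(1)+\frac{|G_v|\Phi(t)+\lambda|G_v|\Phi(t/\lambda)}{\Lambda|G_v|}\le\Phi(1)+2. \]
The same bound holds for a link, since $|Q_v|\le\Lambda^{-1}|I_{v,Q}|$. By convexity again, \eqref{eqn:strongbump} holds with constant $C_0(\Phi(1)+2)$.

Now let $f=\sum_xg_x\chi_{Y_x}$. Since $|A_xg_x|=1$, we have $\|f\|_{L^p(W)}^p=\#X$. Since $|B_v|\le3\Lambda|G_v|$, on $I_v$ we have
\[ |A_vSf|\ge t|\ip{Sf}{e_v}|\ge\frac{t|G_v|}{2|B_v|}\ge\frac t{6\Lambda}. \]
Finally, $\sum_v|I_v|=\Lambda\sum_v|G_v|=\Lambda N\#X$, and~\eqref{eqn:large} follows.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:two} and Corollary~\ref{cor:extrapolation}}\label{section:tree}

Given a large integer $J$, let $X=\{0,1\}^J$ and let $V$ be the set of binary words of length between $1$ and $J$. Let $v^*$ be the word obtained from $v$ by changing its last letter. Define $\Cl(v)$ to be the set of $x$ that begin with $v$, and let $\F(v)=\Cl(v^*)$. This is a configuration of degree $D=J$. Fix $0<\theta<1$ and let
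\[ N=\lfloor J^\theta\rfloor,\qquad\lambda=\exp((\log J)^2). \]
We take one block for each large $J$.

The configuration is realized in $\R^2$ with bound $R=2\lambda^J$. To see this, let $\psi(u)=\sum_iu_i\lambda^{-i}$ for any word $u$. For $x\in X$ and for $v$ of length $j$, set
\[ g_x=(1,\psi(x)),\qquad e_v=(1-2v_j)\lambda^j(-\psi(v),1). \]
Then $\ip{g_x}{e_v}=(1-2v_j)\lambda^j(\psi(x)-\psi(v))$, and~\eqref{eqn:realized} follows.

\begin{lemma}\label{lemma:tree}
For any choice of the numbers $\Lambda\ge\lambda$, these blocks form a Muckenhoupt basis.
\end{lemma}

\begin{proof}
We verify the hypothesis of Proposition~\ref{prop:criterion}, with $\epsilon>0$ such that $\theta(1+\epsilon)<1$. For $v\in V$ let $\mu(v)=\sum_{x\in\Cl(v)}\mu(x)$. By Lemma~\ref{lemma:block} with $\eta=1/J$,
\begin{equation}\label{eqn:treemass}
\sigma(B_v)\ge cJ^{-p'}\lambda^\delta\mu(v),\qquad\sigma(B_v)\ge cJ^{-p'}\mu(v^*).
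\end{equation}
Call $v$ \emph{light} if $\mu(v)\le\lambda^{-\delta/2}\mu(v^*)$. At most one of $v$ and $v^*$ is light.

Put a far edge $(x,v)$ in $\F_3$ if $v$ is not light, or if $x$ begins with a light word that is longer than $v$. If $v$ is not light, then by~\eqref{eqn:treemass},
\[ \sum_{x\in\F_3(v)}\sigma(Y_{x,v})\le\mu(v^*)\le\lambda^{\delta/2}\mu(v)\le c^{-1}J^{p'}\lambda^{-\delta/2}\sigma(B_v). \]
If $v$ is light, then we sum over the light words $u$ that properly extend $v^*$:
\[ \sum_{x\in\F_3(v)}\sigma(Y_{x,v})\le\sum_u\mu(u)\le\lambda^{-\delta/2}\sum_u\mu(u^*)\le J\lambda^{-\delta/2}\mu(v^*)\le c^{-1}J^{p'+1}\lambda^{-\delta/2}\sigma(B_v). \]
Since $\lambda$ grows faster than any power of $J$, the third inequality in~\eqref{eqn:classes} holds for large $J$.

For the remaining edges, define the rank of $(x,v)$ to be the number of light words $u\in\F(x)$ that are longer than $v$. Let $\ell=\lceil(\log J)^2\rceil$. Put the edge in $\F_1$ if its rank is less than $\ell$, and in $\F_2$ otherwise. The words in $\F(x)$ have different lengths, so the remaining edges at a point $x$ have different ranks. Thus $\#\F_1(x)\le\ell$, which is at most $N^{-1-\epsilon}J$ for large $J$.

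Finally, choose $x\in\F(v)$ at random, one letter at a time. Whenever one of the two extensions of the current word is light, it is avoided with probability $\frac12$. If $x\in\F_2(v)$, then this situation arises at least $\ell$ times, and the light word is avoided each time. Hence $\#\F_2(v)\le2^{-\ell}\#\F(v)$, and $2^{-\ell}\le N^{-\kappa}$ for large $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\theta=\frac12$ and $\Lambda=\exp(J^2)$. Let $S_J$ be the operator~\eqref{eqn:S} on the block with index $J$, and let $S=\sum_JS_J$. By Lemma~\ref{lemma:tree}, $\B$ is a Muckenhoupt basis, and neither $\B$ nor $S$ depends on $p$.

Given $p$, let $\Phi(s)=s^{p'}$ and $t=\Lambda^{1/p'}$. Then $t\ge(\lambda R)^2$ for all but finitely many $J$. On these blocks define $W$ by Proposition~\ref{prop:matrix}, and on the others let $W=I$. By~\eqref{eqn:strongbump}, $W\in A_p$. Since $t^p\Phi(t)^{1-p}=1$, inequality~\eqref{eqn:large} shows that the weak $(p,p)$ norm of $W^{1/p}S_JW^{-1/p}$ is at least $N^{1/p}/6$. This tends to infinity, and both assertions follow.
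\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extrapolation}]
Let $1<q<\infty$ and let $W\in A_q$ be any matrix weight. By H\"older's inequality on $B_v$,
\[ \int_{I_v}|W^{\frac1q}S_Jf|^q\,dz\le[W]_{A_q}\int_{G_v}|W^{\frac1q}f|^q\,dz. \]
If we sum over $v$, we get $\|S_J\|_{L^q(W)}\le(N[W]_{A_q})^{1/q}$. The dual of $L^q(W)$ is $L^{q'}(W^{-q'/q})$, and
\[ [W^{-q'/q}]_{A_{q'}}^{1/q'}\approx[W]_{A_q}^{1/q}, \]
with constants depending on $n$ and $q$. (See~\cite{R} or~\cite[Section~2]{CIM}; the proof is carried out on one set at a time, and so holds for any basis.) Hence $\|S_J^*\|_{L^q(W)}\lesssim N^{1/q'}[W]_{A_q}^{1/q}$.

Since the blocks are disjoint, the operator
\[ T=\sum_{J\text{ even}}N^{-\frac1{p_0}}S_J+\sum_{J\text{ odd}}N^{-\frac1{p_0'}}S_J^* \]
satisfies the stated bound on $L^{p_0}(W)$. If $p<p_0$, take the weight from Theorem~\ref{thm:main}. On the even blocks $T$ has norm at least $N^{1/p-1/p_0}/6$, which is unbounded. If $p>p_0$, let $U\in A_{p'}$ be the weight given by that theorem for the exponent $p'$, and let $W=U^{-p/p'}\in A_p$. By duality, on the odd blocks $T$ has norm at least $N^{1/p'-1/p_0'}/6$, which is again unbounded.
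\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}: necessity]
Let $0\le a<p'-1$, and choose $\theta$ such that $a(p-1)<\theta<1$. Take $t=(\lambda R)^2$ and $\Lambda=\Phi_a(t)$. By Lemma~\ref{lemma:tree} we get a Muckenhoupt basis, and by Proposition~\ref{prop:matrix} a $2\times2$ matrix weight with $[W]_{p,\Phi_a}<\infty$. Since $\log t\approx J(\log J)^2$,
\[ Nt^p\Phi_a(t)^{1-p}\approx J^\theta\big(J(\log J)^2\big)^{-a(p-1)}\rightarrow\infty. \]
So by~\eqref{eqn:large}, $M_W$ is unbounded.
\end{proof}

\section{Proof of Theorem~\ref{thm:three}: necessity}\label{section:plane}

In the previous section $N$ was smaller than $\log t$. In three dimensions we can let $N$ be almost as large as a power of $t$. Given a large integer $m$, let
\[ X=V=\{1,\dots,m^4\}\times(\Z/m^{12}\Z). \]
We think of $v=(v_1,v_2)$ as the line $x_2=v_1x_1+v_2$. Let $(x,v)\in\Cl$ if $x_2-v_1x_1-v_2\equiv h$ for some $h\in\{1,\dots,m^5\}$, and let $(x,v)\in\F$ if $x_2-v_1x_1-v_2\equiv m^6+h$ for some such $h$. This is a configuration of degree $D=m^9$, and $\#\F(v)=D$ for every $v$. Let $\lambda=m$.

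The configuration is realized in $\R^3$, and so in $\R^n$ for every $n\ge3$, with bound $R=m^6$. Indeed, let $\alpha=2\pi m^{-12}$ and define
\[ g_x=(\cos\alpha x_2,\ \sin\alpha x_2,\ x_1),\qquad e_v=m^{-6}(-\alpha^{-1}\sin\alpha v_2,\ \alpha^{-1}\cos\alpha v_2,\ -v_1). \]
Then
\[ \ip{g_x}{e_v}=m^{-6}\big(\alpha^{-1}\sin\alpha(x_2-v_2)-v_1x_1\big). \]
On any edge, $x_2-v_2$ is congruent to an integer $u$ with $0<u\le2m^8$, and for such $u$ we have $\alpha^{-1}\sin\alpha u=u+O(1)$. This gives~\eqref{eqn:realized}.

Let $\mathbf F$ and $\mathbf C$ be the $0$--$1$ matrices of the relations $\F$ and $\Cl$, with rows indexed by $V$ and columns by $X$. Although they have disjoint supports, they are close in the $\ell^2$ operator norm. As we noted in the introduction, this is a discrete analog of an inequality of Lafforgue~\cite{La}.

\begin{lemma}\label{lemma:radon}
There is an absolute constant $C$ such that $\|\mathbf F-\mathbf C\|\le Cm^{-1/2}D$.
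\end{lemma}

\begin{proof}
For $k\in\Z$, let $\nu_k$ be the distribution on $\Z/m^{12}\Z$ of $kx_1+h-h'$, where $x_1$ is uniform on $\{1,\dots,m^4\}$, $h$ and $h'$ are uniform on $\{1,\dots,m^5\}$, and all three are independent. Counting the common neighbors of two lines shows that the $(v,v')$ entry of $(\mathbf F-\mathbf C)(\mathbf F-\mathbf C)^*$ is
\[ m^{14}\big(2\nu_k(u)-\nu_k(u-m^6)-\nu_k(u+m^6)\big),\qquad k=v_1-v_1',\quad u=v_2'-v_2. \]
Suppose that $0<|k|<m^4$, and write $m^6=kj+r$ with $|j|\le m^6/|k|$ and $0\le r<|k|$. Translating $\nu_k$ by $kj$ amounts to translating $x_1$ by $j$, which changes $\nu_k$ by at most $2|j|m^{-4}$ in $\ell^1$. Translating it by $r$ amounts to translating $h$ by $r$, which changes it by at most $2rm^{-5}$. Therefore,
\[ \|\nu_k-\nu_k(\cdot\pm m^6)\|_{\ell^1}\le\frac{2m^2}{|k|}+\frac2m. \]
When $k=0$ the left-hand side is at most $2$. So in each row, the sum of the absolute values of the entries is at most a constant times
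\[ m^{14}(1+m^2\log m+m^3)\lesssim m^{17}=D^2/m. \]
The matrix is symmetric, so this bounds its norm.
\end{proof}

\begin{lemma}\label{lemma:plane}
Take a sequence of these blocks such that $m\to\infty$, $N\to\infty$ and $\log N/\log m\to0$, with any choice of the numbers $\Lambda\ge\lambda$. Then they form a Muckenhoupt basis.
\end{lemma}

\begin{proof}
We verify the hypothesis of Proposition~\ref{prop:criterion} with $\epsilon=1$. With $c$ and $\delta$ as in Lemma~\ref{lemma:block}, let
\[ \eta=m^{-\delta/(3p'+6)},\qquad\gamma=\eta^{-p'-2}. \]
Throughout, $m$ is large in terms of $p$ and $K$.

Call a close edge \emph{thin} if $\sigma(P_{x,v})<c\eta^{p'}m^\delta\mu(x)/D$. Call a far edge \emph{thin} if $\sigma(Y_{x,v})<c\eta^{p'}\mu(x)/D$, and \emph{thick} if $\sigma(Y_{x,v})>N\mu(x)/(\eta D)$. By parts (1) and (2) of Lemma~\ref{lemma:block}, each point has fewer than $\eta D$ thin edges of either kind. Since $\sum_v\sigma(Y_{x,v})=N\mu(x)$, it has fewer than $\eta D$ thick edges. Put the thin and the thick far edges in $\F_1$.

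Of the other far edges, put those with $\mu(x)\le\eta^2\sigma(B_v)$ in $\F_3$. They are not thick, so
\begin{equation}\label{eqn:F3}
\sum_{x\in\F_3(v)}\sigma(Y_{x,v})\le N\eta\,\sigma(B_v).
\end{equation}
Put those with $\mu(x)\ge\gamma\sigma(B_v)$ in $\F_2$. They are not thin, so each satisfies $\sigma(Y_{x,v})\ge c\eta^{-2}\sigma(B_v)/D$. The sets $Y_{x,v}$ are disjoint subsets of $B_v$; hence each line has at most $c^{-1}\eta^2D\le\eta D$ of these edges.

For $k,l\in\Z$, let
\[ X_k=\{x:\gamma^k\le\mu(x)<\gamma^{k+1}\},\qquad V_l=\{v:\gamma^l\le\sigma(B_v)<\gamma^{l+1}\}. \]
Every far edge that is still unassigned lies in some $X_k\times V_l$ with $|k-l|\le1$. Fix such a pair. A close edge in $X_k\times V_l$ that is not thin satisfies
\[ \sigma(P_{x,v})\ge c\eta^{p'}m^\delta\gamma^{-2}\sigma(B_v)/D=c\eta^{-2}\sigma(B_v)/D. \]
As before, each line has at most $\eta D$ such edges. So the restriction of $\mathbf C$ to $V_l\times X_k$ is the sum of two $0$--$1$ matrices: one with column sums at most $\eta D$, and one with row sums at most $\eta D$. All row and column sums of $\mathbf C$ equal $D$, so by Schur's test this restriction has norm at most $2\sqrt\eta D$. By Lemma~\ref{lemma:radon}, the restriction of $\mathbf F$ has norm at most $3\sqrt\eta D$.

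It follows that any sets $X'\subset X_k$ and $V'\subset V_l$ span at most
\[ 3\sqrt\eta D\,(\#X'\,\#V')^{\frac12}\le\tfrac32\sqrt\eta D\,(\#X'+\#V') \]
far edges. Thus, unless both sets are empty, some element of $X'\cup V'$ lies on at most $3\sqrt\eta D$ of these edges. Starting with $X_k$ and $V_l$, remove such elements one at a time. When a point is removed, put its remaining unassigned edges in $X_k\times V_l$ in $\F_1$; when a line is removed, put them in $\F_2$.

Each point and each line takes part in at most three pairs $(k,l)$. So in the end,
\[ \#\F_1(x)\le(2\eta+9\sqrt\eta)D,\qquad\#\F_2(v)\le(\eta+9\sqrt\eta)D. \]
Now $\eta$ is a fixed negative power of $m$, while $\log N/\log m\to0$. Therefore, these bounds and~\eqref{eqn:F3} imply~\eqref{eqn:classes} for all but finitely many blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}: necessity]
Suppose that there is no $r>p'$ such that $t^r\lesssim\Phi(t)$ for $t\ge1$. Then for each $j$ we can find $t_j\ge j^j$ such that $\Phi(t_j)\le t_j^{p'+1/j}$. For large $j$, form the block with
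\[ m=\lfloor t_j^{1/14}\rfloor,\qquad N=\lceil jt_j^{(p-1)/j}\rceil,\qquad\Lambda=\Phi(t_j). \]
Then $N\to\infty$ and $\log N/\log m\to0$; in particular, $N\le D$ for large $j$. Moreover, $\Lambda\ge\lambda$ and $t_j\ge m^{14}=(\lambda R)^2$. By Lemma~\ref{lemma:plane} these blocks form a Muckenhoupt basis, and Proposition~\ref{prop:matrix} gives an $n\times n$ matrix weight with $[W]_{p,\Phi}<\infty$. However,
\[ Nt_j^p\Phi(t_j)^{1-p}\ge Nt_j^{-(p-1)/j}\ge j. \]
By~\eqref{eqn:large}, $M_W$ is unbounded, and so $\Phi$ is not $(p,n)$-universal.
\end{proof}

\end{document}
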